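\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\D{\mathfrak D}
\renewcommand\S{\mathfrak S}

\title[Dumont permutations avoiding 2143 or 4132]{A short enumeration of
Dumont permutations avoiding 2143 or 4132}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula of Burstein, Elizalde and
Mansour for the number of $2143$-avoiding Dumont permutations of the second
kind. The proof follows the two middle values of the permutation: their order
shows that the two factors are independent, and their positions are counted by
Pascal's rule. It uses no block decomposition, generating function or Lagrange
inversion. We also give a direct proof of the companion result for the pattern
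$4132$.
\end{abstract}

\maketitle

\section{Preliminaries}

The purpose of this paper is to simplify the proof of the main result of
Burstein, Elizalde and Mansour \cite{BEM}, who counted the Dumont permutations
of the second kind that avoid $2143$ and those that avoid $4132$. The first
pattern is the harder one, and it is our main concern. Both counts are derived
below from the definitions.

\subsection{Patterns}
Write $\S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. An
\emph{occurrence} of a pattern $\tau\in\S_k$ in a sequence of distinct
integers is a subsequence of length $k$ whose entries are in the same relative
order as those of $\tau$. A sequence with no such occurrence \emph{avoids}
$\tau$. For a set $X$ of permutations, $X(\tau)$ is the set of its members
that avoid $\tau$.

\subsection{Dumont permutations}
We write a permutation of $[2n]$ as $\pi=h_1l_1h_2l_2\cdots h_nl_n$. It is a
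\emph{Dumont permutation of the second kind} if
\begin{equation}\label{eq:dumont}
l_i\le 2i-1\quad\text{and}\quad h_i\ge 2i-1\qquad\text{for all } i.
\end{equation}
As the entries are distinct, these inequalities give
\begin{equation}\label{eq:order}
l_j<h_i\qquad\text{whenever } j\le i.
\end{equation}
The set $\D^2_{2n}$ of such permutations is counted by a Genocchi number
\cite{Dumont}. For the three patterns in $\D^2_4=\{2143,3142,4132\}$ the
following is known, where $C_n=\frac1{n+1}\binom{2n}{n}$.
\begin{itemize}
\item $|\D^2_{2n}(3142)|=C_n$. This is an earlier result of Burstein
\cite{Bur}, which we neither use nor reprove.
\item $\D^2_{2n}(4132)=\D^2_{2n}(321)$. This was conjectured in \cite{Bur} and
proved in \cite{BEM}. The latter set has $C_n$ elements by Mansour
\cite{Mansour}.
\item $|\D^2_{2n}(2143)|=a_na_{n+1}$, where
$(a_n)_{n\ge0}=(1,1,1,2,3,7,12,\dots)$ is given in Theorem~\ref{th:2143}. This
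was proved in \cite{BEM}.
\end{itemize}

The only earlier proof of the last formula that we know is the original one.
Burstein and Jones \cite{BJ} quote the result, and Baril, Burstein and
Kirgizov \cite{BBK} build on that proof to obtain a bijection with subexcedent
faro words. In \cite{BEM}, a permutation is split into an upper and a lower
board. The two boards are shown to be independent by producing, from an
occurrence of $2143$, an interval of values that the permutation would have to
omit. The boards are then counted by a block decomposition, which leads to two
coupled convolution recurrences that are solved by Lagrange inversion. A second
count uses a bijection in the style of Krattenthaler \cite{Kra} together with
the known number of lattice paths below a line.

In Section~\ref{sec:4132} we treat $4132$ by a single left-to-right induction,
and read off the Catalan number without appealing to \cite{Mansour}.

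In Section~\ref{sec:2143} we treat $2143$. We keep the two factors found in
\cite{BEM}, but replace both the independence argument and the count.
Independence follows from the observation that $n+1$ precedes $n$. For the
count, we delete the largest entry of a factor and obtain Pascal's rule, for
both parities at once. Deleting the maximum is the standard device behind
generating trees (see West \cite{West}), and the recurrence is solved as in the
classical inductive proof of the ballot theorem (see Renault \cite{Renault}).

\section{Avoiding one pattern of length four}

\subsection{Avoiding 4132}\label{sec:4132}
The description of $\D^2_{2n}(321)$ by two increasing subsequences, which
appears in the next proof, was noted in \cite{Bur}.

\begin{theorem}[\cite{BEM}]\label{th:4132}
For all $n\ge0$, the sets $\D^2_{2n}(4132)$ and $\D^2_{2n}(321)$ coincide and
have $C_n$ elements.
\end{theorem}

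\begin{proof}
If $(h_i)$ and $(l_i)$ both increase, then $\pi$ avoids $321$, and hence
$4132$. To close the circle, let $\pi\in\D^2_{2n}(4132)$. We show by induction
on $k$ that $h_k$ is larger than every entry to its left and $l_k$ is smaller
than every entry to its right. This holds for $k=1$, as $l_1=1$. Assume it for
some $k<n$, so that $h_k$ is the largest of the first $2k$ entries.

If $h_k=2k$, those entries are $1,\dots,2k$. Then $l_{k+1}=2k+1<h_{k+1}$, and
the claim for $k+1$ follows. If $h_k>2k$, consider the entries to the right of
$l_k$ that are smaller than $h_k$. They increase, since an inversion among them
would complete $h_kl_k$ to a $4132$. By \eqref{eq:dumont}, $l_{k+1}$ is one of
them. So no smaller entry follows $l_{k+1}$, and the larger entry $h_{k+1}$
that precedes it must exceed $h_k$. This completes the induction.

For any $\pi\in\S_{2n}$ with $(h_i)$ and $(l_i)$ increasing, \eqref{eq:dumont}
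is equivalent to the condition that $l_i<h_i$ for all $i$. Indeed, this
condition makes $l_i$ the least of the last $2n-2i+2$ entries and $h_i$ the
greatest of the first $2i$. Thus the $l_i$ and the $h_i$ are the indices of the
up-steps and the down-steps of an arbitrary Dyck path of semilength $n$, and
there are $C_n$ such paths.
\end{proof}

\subsection{Avoiding 2143}\label{sec:2143}
We now come to the main theorem.

\begin{theorem}[\cite{BEM}]\label{th:2143}
For all $n\ge0$ we have $|\D^2_{2n}(2143)|=a_na_{n+1}$, where
\[
a_{2m}=\frac1{2m+1}\binom{3m}{m},\qquad
a_{2m+1}=\frac1{m+1}\binom{3m+1}{m}.
\]
\end{theorem}

Define
\[
L_n=\{\sigma\in\S_n(213):\ \sigma(i)<2i\text{ for all }i\}.
\]
These are the lower boards of \cite{BEM}. To put the odd and even positions on
the same footing, we append $h_{n+1}=2n+1$ to each $\pi\in\D^2_{2n}$. This
creates no occurrence of $2143$, and it identifies $\D^2_{2n}$ with the set of
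all permutations $h_1l_1\cdots h_nl_nh_{n+1}$ of $[2n+1]$ that satisfy
\eqref{eq:dumont}.

\begin{lemma}\label{lem:product}
The map sending $\pi$ to the pair
\[
\alpha=(l_1,\dots,l_n),\qquad \beta=(2n+2-h_{n+1},\dots,2n+2-h_1)
\]
is a bijection from $\D^2_{2n}(2143)$ onto $L_n\times L_{n+1}$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. The pair determines $\pi$, and \eqref{eq:dumont} says
exactly that $\alpha(i)<2i$ and $\beta(i)<2i$ for all $i$. Also, $\beta$ avoids
$213$ if and only if $(h_i)$ avoids $132$.

Let $\pi\in\D^2_{2n}(2143)$. If $h_i<l_j$, then \eqref{eq:order} shows that
$i<j$ and that $h_il_ih_jl_j$ is a $2143$. So every $l_j$ is smaller than every
$h_i$, whence $\alpha\in\S_n$ and $\beta\in\S_{n+1}$. An occurrence $l_il_jl_k$
of $213$ or $h_ih_jh_k$ of $132$ would extend to the occurrence $l_il_jh_kl_k$
or $h_il_ih_jh_k$ of $2143$. Hence $(\alpha,\beta)\in L_n\times L_{n+1}$.

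Conversely, each pair in $L_n\times L_{n+1}$ comes from some
$\pi\in\D^2_{2n}$ in which the \emph{low} entries $1,\dots,n$ fill the even
positions and avoid $213$, while the \emph{high} entries $n+1,\dots,2n+1$ fill
the odd positions and avoid $132$. By \eqref{eq:dumont}, the position of $n$ is
at least $n+1$, and the position of $n+1$ is at most $n+1$. Therefore
\emph{$n+1$ precedes $n$}.

Suppose that $\pi$ has a subsequence $badc$ with $a<b<c<d$. Then $b$ is low,
since $bdc$ is a $132$, and $c$ is high, since $bac$ is a $213$. Now $n$
precedes $a$, or else $(b,a,n)$ would be a low $213$. Likewise $d$ precedes
$n+1$, or else $(n+1,d,c)$ would be a high $132$. So $n$ precedes $n+1$, a
contradiction.
\end{proof}

For $n,j\ge0$, let $t(n,j)$ be the number of permutations in $L_{n+1}$ that
have exactly $j$ entries to the right of the maximum $n+1$.

\begin{lemma}\label{lem:count}
We have $|L_n|=t(n,\lfloor n/2\rfloor)$, and for $0\le 2j\le n+1$,
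\begin{equation}\label{eq:ballot}
t(n,j)=\binom{n+j}{j}-2\binom{n+j}{j-1}=\frac{n+1-2j}{n+1}\binom{n+j}{j}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $t(0,0)=|L_0|=1$. The bound $\sigma(i)<2i$ allows $n+1$ in position
$n+1-j$ if and only if $2j\le n$. So $t(n,j)=0$ for $2j>n$.

Let $n\ge1$ and $2j\le n$, and let $\sigma$ be obtained from $\sigma'\in\S_n$
by inserting $n+1$ in position $n+1-j$. From that position on, the bound allows
all of the values $1,\dots,n+1$. So $\sigma$ satisfies the bounds if and only
if $\sigma'$ does. Next, $\sigma$ avoids $213$ if and only if $\sigma'$ avoids
$213$ and the first $n-j$ entries of $\sigma'$ increase. The initial increasing
run of a $213$-avoiding permutation ends exactly at its maximum, so the last
condition says that at most $j$ entries of $\sigma'$ lie to the right of $n$.
Hence
\[
t(n,j)=t(n-1,0)+t(n-1,1)+\dots+t(n-1,j).
\]
For $j=\lfloor n/2\rfloor$ the sum includes every nonzero $t(n-1,i)$, so it
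equals $|L_n|$. Moreover, we now have
\[
t(n,0)=1,\qquad t(2j-1,j)=0,\qquad
t(n,j)=t(n,j-1)+t(n-1,j)\quad(1\le j\le n/2).
\]
These relations determine $t(n,j)$ for $0\le2j\le n+1$, by induction on $n+j$.
The two expressions in \eqref{eq:ballot} agree because
$\binom{n+j}{j-1}=\frac{j}{n+1}\binom{n+j}{j}$. The first satisfies the
recurrence by Pascal's rule, and the second has the required boundary values.
\end{proof}

Taking $j=m$ and $n=2m$ or $n=2m+1$ in \eqref{eq:ballot} gives $|L_n|=a_n$.
Together with Lemma~\ref{lem:product}, this establishes
Theorem~\ref{th:2143}.\qed

\medskip

For example, $L_3=\{123,132\}$ and $L_4=\{1234,1243,1342\}$. With the appended
entry $7$ removed, the six pairs give
\[
\D^2_6(2143)=\{415263,\ 514263,\ 614253,\ 415362,\ 514362,\ 614352\}.
\]

The two lemmas also give the joint distribution of the positions of the two
middle values, and they recover the count of derangements in \cite{BEM}.

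\begin{corollary}
Let $n\ge1$.
\begin{enumerate}
\item For $0\le 2j<n$ and $0\le 2k\le n$, the number of
$\pi\in\D^2_{2n}(2143)$ with $\pi(2n-2j)=n$ and $\pi(2k+1)=n+1$ is
\[
\frac{(n-2j)(n+1-2k)}{n(n+1)}\binom{n-1+j}{j}\binom{n+k}{k}.
\]
\item Exactly $a_n^2$ members of $\D^2_{2n}(2143)$ have no fixed point in
$[2n]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions in (1) say that $\alpha$ has $j$ entries after its maximum and
$\beta$ has $k$ entries after its maximum. So the number is
$t(n-1,j)\,t(n,k)$.

For (2), $\pi$ has no fixed point in $[2n]$ if and only if $h_i\ge2i$ for all
$i\in[n]$, that is, $\beta(i+1)\le2i$ for all $i\in[n]$. The initial entry
$\beta(1)=1$ cannot take part in a $213$. Deleting it and subtracting $1$ from
the other entries therefore maps these $\beta$ bijectively onto $L_n$, while
$\alpha\in L_n$ is arbitrary.
\end{proof}

\end{document}
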